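\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cstar}{\C^*}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ch}{\mathsf C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\topic}[1]{\par\vspace{0.5\baselineskip}\noindent\textbf{#1}}

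\title[Contractibility in algebraic Oka theory]{Contractibility and the Algebraic
Basic Oka, Interpolation, and Approximation Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q56; Secondary 14F35, 14R10, 32E30, 55Q52}
\keywords{Algebraic basic Oka property, algebraic interpolation property,
algebraic approximation property, contractible variety, weight filtration,
rigidity}

\begin{document}

\begin{abstract}
This paper characterizes the targets for which three central statements of Oka
theory hold with regular maps in place of holomorphic maps. A connected complex
algebraic variety has the algebraic basic Oka property if and only if it is
contractible. An algebraic manifold has the algebraic interpolation property if
and only if it is the base of an affine bundle whose total space is a retract
of an affine space. It has the algebraic approximation property if and only if
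it is contractible and has the algebraic convex approximation property. In
particular, all three properties fail for every noncontractible algebraic
manifold, as L\'arusson and Truong suggested for affine manifolds. The main
obstruction is a homotopical form of the weight argument that Du used for
$\C^n\setminus\{0\}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{variety} is a reduced separated scheme of finite type over $\C$, a
\emph{regular map} is a morphism, and an \emph{algebraic manifold} is a smooth
connected variety. Topological terms refer to the Euclidean topology unless
stated otherwise. By triangulation, a variety has the homotopy type of a finite
complex, and the inclusion of a closed subvariety has the homotopy extension
property. We study the following algebraic versions of the basic properties of
Oka manifolds.

\begin{definition}\cite{LT}
Let $Y$ be a variety, and let $X$ range over all affine varieties.
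\begin{enumerate}
\item $Y$ has the \emph{algebraic basic Oka property} (aBOP) if each continuous
map $X\to Y$ is homotopic to a regular one.
\item $Y$ has the \emph{algebraic interpolation property} (aIP) if a regular
map $Z\to Y$ on a closed subvariety $Z\subset X$ has a regular extension to $X$
whenever it has a continuous one.
\item $Y$ has the \emph{algebraic approximation property} (aAP) if each
continuous map $X\to Y$ that is holomorphic near a holomorphically convex
compact set $K\subset X$ is a uniform limit on $K$ of regular maps $X\to Y$.
\end{enumerate}
\end{definition}

One may instead let $X$ range only over affine algebraic manifolds, as in
\cite[Definition~6.14]{F23}. Our necessity proofs use only such $X$, with $Z$
possibly reducible, and our sufficiency proofs cover all $X$. The results
therefore hold under both conventions.

Forstneri\v c showed that aBOP fails for $\Pj^n$, $n\ge3$, and for the affine
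quadric spheres of even dimension \cite[Examples~6.15.7 and~6.15.8]{Fbook}.
L\'arusson and Truong proved that all three properties fail for algebraic
manifolds of positive dimension that are compact or contain a rational curve,
and that aIP fails for the affine quadric surface
\cite[Theorem~2 and Remark~3]{LT}. They wrote that they ``would not be
surprised if the three properties turned out to fail for all noncontractible
affine manifolds'' \cite[Section~1]{LT}. Since then aBOP has been disproved for
$\Cstar$ by Dye \cite[Theorem~4.2.3]{Dye} and for $\C^n\setminus\{0\}$,
$n\ge2$, by Du \cite{Du}, who thereby answered \cite[Problem~6.17]{F23}. We
confirm the expectation of L\'arusson and Truong, without assuming affineness.

\begin{theorem}\label{thm:main}
A noncontractible algebraic manifold has none of the properties aBOP, aIP, and
aAP.
\end{theorem}

This follows from the three characterizations in Theorems~\ref{thm:abop}
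and~\ref{thm:aip} and Corollary~\ref{cor:aap} below.

\topic{Regular maps from algebraic tori.}
Our starting point is the idea of Du's proof. He takes a product of a punctured
elliptic curve with copies of $\Cstar$, maps it onto a real torus, and then maps
the torus to a sphere with degree one. The pulled-back cohomology class has too
large a weight to come from a regular map. For a general target, rational
cohomology is not enough. For example, the complement of a smooth conic in
$\Pj^2$ is homotopy equivalent to $\R\Pj^2$, so its rational cohomology is that
of a point. We keep Du's test maps and prove an obstruction that detects
homotopy classes directly.

Write $T^m=(\R/\Z)^m$ and identify it with the unit torus in $(\Cstar)^m$. Let
$c_m\colon T^m\to S^m$ collapse the $(m-1)$-skeleton of the product cell
structure. We also write $c_m$ for its composite with the radial retraction
$(\Cstar)^m\to T^m$.

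\begin{theorem}\label{thm:torus}
Let $Y$ be a variety, let $m>\dim Y$, and let $\alpha\colon S^m\to Y$ be a
continuous map that is not null-homotopic. Then
$\alpha\circ c_m\colon(\Cstar)^m\to Y$ is not homotopic to a regular map.
\end{theorem}

If $\alpha$ is nonzero in rational cohomology, this is the weight argument:
$H^m((\Cstar)^m;\Q)$ has weight $2m$, while the weights of $Y$ are at most
$2\dim Y$. In general we replace the weight bound by a factorization, up to
homotopy, through a torus of dimension at most $\dim Y$. Tori were also used as
test sources by Loday for real polynomial maps into spheres \cite{Loday}, and
$(\Cstar)^2$ occurs in the proof of \cite[Theorem~2]{LT}.

\topic{The algebraic basic Oka property.}
Let $E^\circ$ be the affine elliptic curve $y^2=x^3-x$.

\begin{theorem}\label{thm:abop}
For a connected variety $Y$, possibly singular, the following are equivalent.
\begin{enumerate}
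\item[(a)] $Y$ has aBOP.
\item[(b)] Each continuous map $X\to Y$ is homotopic to a regular one when $X$
is an algebraic torus, the complement of a finite set in $\C$, or $E^\circ$.
\item[(c)] $Y$ is contractible.
\end{enumerate}
\end{theorem}

For simply connected $Y$, this follows from Theorem~\ref{thm:torus} and Serre's
theorem that a noncontractible simply connected finite complex has infinitely
many nonzero homotopy groups. The fundamental group is treated by weights and
by the action of the braid group. The principle that algebraic objects on a very
general curve have finite mapping class group orbits is well known; compare
\cite{LL}.

\topic{Interpolation and approximation.}
An \emph{affine bundle} is a torsor under an algebraic vector bundle. A
\emph{retract of $\C^N$} is a closed subvariety $J\subset\C^N$ for which there is
a regular map $\C^N\to J$ restricting to the identity on $J$.

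\begin{theorem}\label{thm:aip}
For an algebraic manifold $Y$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ has aIP.
\item[(b)] There is an affine bundle $J\to Y$ such that $J$ is a retract of
some $\C^N$.
\item[(c)] Every regular map to $Y$ from a closed subvariety of an affine
variety $X$ extends to a regular map $X\to Y$.
\end{enumerate}
These conditions imply that $Y$ is contractible. If $Y$ is affine, they hold if
and only if $Y$ itself is a retract of an affine space.
\end{theorem}

For affine $Y$ already known to be contractible, the last statement was observed
in \cite{LT}. The new point is that aIP forces contractibility.
Theorem~\ref{thm:torus} does not apply immediately, because aIP says nothing
until a regular map is given. We first show that aIP makes every class in
$\pi_m(Y)$, $m\ge2$, representable by a regular map on an algebraic simplex.
This step uses the algebraic singular complex and follows the pattern of the
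rigidity arguments of Suslin and of Suslin and Voevodsky \cite{Suslin,SV}, with
aIP taking the place of transfers. We then carry a torsion class from the
simplex to an algebraic torus through a product of lens spaces.

An algebraic manifold $Y$ has the \emph{algebraic convex approximation property}
(aCAP) if each holomorphic map to $Y$ from a neighborhood of a compact convex
set $K\subset\C^N$, for any $N$, is a uniform limit on $K$ of regular maps
$\C^N\to Y$.

\begin{corollary}\label{cor:aap}
An algebraic manifold has aAP if and only if it is contractible and has aCAP.
Moreover, aIP implies aAP.
\end{corollary}

Thus aIP $\Rightarrow$ aAP $\Rightarrow$ aBOP for algebraic manifolds; the second
implication is in \cite[Remark~1]{LT}. It cannot be reversed, since a
contractible surface of logarithmic general type, such as Ramanujam's
\cite{Ram}, admits no dominant regular map from $\C^2$. We do not decide whether
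aAP implies aIP. The manifolds in Theorem~\ref{thm:aip} need not be affine
spaces: they include Winkelmann's nonaffine quotient of $\C^5$ by the additive
group \cite{Wink} and the fourfold in the recent counterexample to
cancellation \cite{OpenAI}.

\topic{Structure of the paper.}
Section~\ref{sec:tori} proves Theorem~\ref{thm:torus}. Section~\ref{sec:abop}
treats the fundamental group and deduces Theorem~\ref{thm:abop}.
Section~\ref{sec:simplices} represents homotopy classes by regular simplices
under the hypothesis aIP. Section~\ref{sec:aip} transports these classes to
tori and proves Theorem~\ref{thm:aip} and Corollary~\ref{cor:aap}.

\section{Regular maps from algebraic tori}\label{sec:tori}

The homotopy class of a map on $(\Cstar)^m$ can be read off in an arbitrarily
small corner at infinity. In a suitable corner, a regular map takes its values
near a single point of a compactification of its image.

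\begin{proposition}\label{prop:corner}
Every regular map $g\colon(\Cstar)^m\to Y$ to a variety is homotopic to a
composite of continuous maps $(\Cstar)^m\to T^a\to Y$ with $a\le\dim Y$.
\end{proposition}

\begin{proof}
The Zariski closure of the image of $g$ is irreducible, of dimension
$d\le\dim Y$. Choose a smooth affine dense open subset $V$ of it. By Hironaka's
theorem, $V$ has a smooth projective compactification $\overline V\subset\Pj^N$
whose boundary $D=\overline V\setminus V$ is a normal crossing divisor. Since
$g^{-1}(V)$ is a nonempty Zariski open set, there are Laurent polynomials
$Q\ne0$ and $P_0,\ldots,P_N$ such that
$$
g(z)=[P_0(z):\cdots:P_N(z)]\in V\qquad\text{whenever }Q(z)\ne0.
$$
Let $\Sigma\subset\Z^m$ be the finite set of exponents occurring in these
polynomials. For an integer $R\ge1$, the substitution
$z_i=\prod_{j\ge i}w_j^{R^{j-i}}$ is an automorphism of $(\Cstar)^m$. It
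transforms $z^\mu$ into $w^{A\mu}$, where
$$
(A\mu)_j=\sum_{i\le j}R^{j-i}\mu_i .
$$
Take $R$ large. Then, whenever $\mu,\nu\in\Sigma$ and $\mu<\nu$
lexicographically, the nonzero vector $A\nu-A\mu$ has nonnegative entries.

It follows that $Q$ is a monomial in $w$ times a polynomial in $w$ that does not
vanish at $w=0$. Likewise, divide all the $P_i$ by the monomial with the
lexicographically least exponent occurring in any of them. The quotients are
polynomials in $w$, and they do not all vanish at $w=0$. Hence, for small
$\varepsilon>0$, the map $g$ sends
$$
\Pi=\{w:0<|w_j|<\varepsilon,\ 1\le j\le m\}
$$
into $V$, and $g|_\Pi$ extends to a holomorphic map
$\overline g\colon(\varepsilon\D)^m\to\overline V$, where $\D$ is the unit disc.

Choose a coordinate polydisc $W$ around $\overline g(0)$ with
$W\setminus D\cong(\D\setminus\{0\})^a\times\D^{d-a}$, where $0\le a\le d$. After
decreasing $\varepsilon$, we have $g(\Pi)\subset W\setminus D\subset Y$. The
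inclusion $\Pi\hookrightarrow(\Cstar)^m$ is a homotopy equivalence and
$W\setminus D\simeq T^a$, which proves the proposition.
\end{proof}

The next fact goes back to Fox \cite{Fox}. We include the proof.

\begin{lemma}\label{lem:fox}
Let $m\ge2$ and let $\alpha\colon S^m\to Y$ be continuous. If
$\alpha\circ c_m\colon T^m\to Y$ is null-homotopic, then so is $\alpha$.
\end{lemma}

\begin{proof}
Let $i\colon K\hookrightarrow T^m$ be the $(m-1)$-skeleton, and consider the
cofiber sequence
$$
T^m\xrightarrow{\ c_m\ }S^m\xrightarrow{\ \delta\ }\Sigma K
\xrightarrow{\ \Sigma i\ }\Sigma T^m .
$$
By hypothesis, $\alpha$ factors through $\delta$ up to homotopy. For each
nonempty proper subset $I\subset\{1,\ldots,m\}$, project $T^m$ to the coordinate
torus $T^I$ and collapse this to $S^{|I|}$. The sum of the suspensions of these
maps is a map $\Sigma T^m\to\bigvee_I S^{|I|+1}$. Its restriction to $\Sigma K$
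is a homology isomorphism of simply connected complexes, hence a homotopy
equivalence. Thus $\Sigma i$ has a left homotopy inverse. Since
$\Sigma i\circ\delta$ is null-homotopic, so are $\delta$ and $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Since $\alpha$ is not null-homotopic, $\dim Y\ge1$ and $m\ge2$. Suppose that
$\alpha\circ c_m$ is homotopic to a regular map. By
Proposition~\ref{prop:corner}, on $T^m$ we have
$\alpha\circ c_m\simeq\psi\circ\chi$, where $\chi\colon T^m\to T^a$,
$\psi\colon T^a\to Y$, and $a<m$. We may take $\chi$ to be a homomorphism. Its
kernel contains a circle subgroup, which has a complementary subtorus $T'$ of
dimension $m-1$. The projection $r\colon T^m\to T'\subset T^m$ along this circle
satisfies $\chi\circ r=\chi$, so
$$
\alpha\circ c_m\simeq\alpha\circ c_m\circ r .
$$
Every map $T'\to S^m$ is null-homotopic. Hence $\alpha\circ c_m$ is
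null-homotopic, contrary to Lemma~\ref{lem:fox}.
\end{proof}

The theorem will be combined with the following result of Serre \cite{Serre53},
in the form proved by McGibbon and Neisendorfer \cite[Theorem~1]{MN}.

\begin{theorem}\label{thm:serre}
If a simply connected finite complex is not contractible, then there is a prime
$p$ such that infinitely many of its homotopy groups contain an element of
order $p$.
\end{theorem}

\section{The algebraic basic Oka property}\label{sec:abop}

We begin with two standard facts about families. Both are used again in the
next section.

\begin{lemma}\label{lem:spread}
Let $B$ be an irreducible affine variety, $\cX\to B$ a regular map,
$\cZ\subset\cX$ a possibly empty closed subvariety, and $f\colon\cZ\to Y$ a
regular map. There is a point $b\in B$ with the following property. For every
morphism $g\colon\cX_b\to Y$ extending $f|_{\cZ_b}$, there are an irreducible
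affine variety $B'$, a dominant map $B'\to B$, a point $b'$ over $b$, and a
morphism $\cX\times_BB'\to Y$ that extends the pullback of $f$ and equals $g$
over $b'$.
\end{lemma}

\begin{proof}
The data are defined over a countable algebraically closed subfield
$k\subset\C$; denote their models by a subscript $0$. Since $\C$ has infinite
transcendence degree over $k$, there is an injective $k$-homomorphism
$k[B_0]\to\C$. Let $b\in B$ be the point it defines. The field $\C$ is the
filtered union of its finitely generated $k[B_0]$-subalgebras $R$. By
\cite[Th\'eor\`eme~8.8.2]{EGA}, for a sufficiently large $R$ the map $g$ comes
from a morphism $\cX_0\times_{B_0}\Spec R\to Y_0$ that extends the pullback
of $f_0$. Put $B'=\Spec(R\otimes_k\C)$. It is integral because $k$ is
algebraically closed, and it dominates $B$ because $k[B_0]\subset R$. The
multiplication map $R\otimes_k\C\to\C$ defines $b'$, and extension of scalars
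gives the required morphism.
\end{proof}

\begin{lemma}\label{lem:dominant}
Let $B'\to B$ be a dominant map from an irreducible variety to an algebraic
manifold. Then the image of $\pi_1(B')$ has finite index in $\pi_1(B)$. A class
in $H^i(B;\Z)$ that vanishes on $B'$ is torsion on a dense Zariski open subset
of $B$.
\end{lemma}

\begin{proof}
A closed point of the generic fiber spreads out to a connected finite \'etale
cover $B''\to B^0$ of a dense Zariski open set $B^0\subset B$, such that
$B''\to B$ factors through $B'$. The first assertion follows because
$\pi_1(B^0)\to\pi_1(B)$ is surjective. The second follows from the transfer for
$B''\to B^0$.
\end{proof}

\begin{proposition}\label{prop:pi1}
If a connected variety $Y$ satisfies condition \textup{(b)} of
Theorem~\ref{thm:abop}, then $\Gamma=\pi_1(Y)$ is finite.
\end{proposition}

\begin{proof}
We first show that $H^1(Y;\Q)=0$, using weights as in \cite{Du}. This group has
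a mixed Hodge structure with weights in $\{0,1,2\}$, and pullbacks by regular
maps are strictly compatible with the weight filtration $W$
\cite{Deligne2,Deligne3}. The group $H^1(\Cstar;\Q)$ is pure of weight $2$, and
$H^1(E^\circ;\Q)$ is pure of weight $1$. Both curves retract onto a circle.
Hence each nonzero class in $H^1(Y;\Q)$ has nonzero pullback under some
continuous map from either curve, and by (b) under some regular map. Regular
maps $\Cstar\to Y$ annihilate $W_1H^1(Y;\Q)$, so this subspace is zero. By
strictness, regular maps $E^\circ\to Y$ then annihilate all of $H^1(Y;\Q)$. Thus
$H^1(Y;\Q)=0$, and the finitely generated group $\Gamma$ has finite
abelianization.

Next we show that every conjugacy class in $\Gamma$ is finite. Let
$g_1,\ldots,g_k$ generate $\Gamma$, let $h\in\Gamma$, and put $r=k+2$. Let $B$ be
the affine manifold of monic polynomials of degree $r$ with distinct roots, and
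set
$$
\cX=\{(b,z)\in B\times\C:b(z)\ne0\}.
$$
The projection $\cX\to B$ is a topological fiber bundle. Choose $b$ as in
Lemma~\ref{lem:spread}, with $\cZ=\varnothing$. Standard free generators of
$\pi_1(\cX_b)$ identify the homotopy classes of maps $\cX_b\to Y$ with
$r$-tuples in $\Gamma$ up to simultaneous conjugation. The monodromy of the braid
group $\pi_1(B,b)$ acts on these tuples by the Hurwitz moves
$$
(x,y)\longmapsto(xyx^{-1},x),\qquad (x,y)\longmapsto(y,y^{-1}xy)
$$
on adjacent entries.

By (b), the tuple $(g_1,\ldots,g_k,h,h^{-1})$ is represented by a regular map.
By Lemma~\ref{lem:spread}, this map extends to $\cX\times_BB'$, so its homotopy
class is fixed by the image of $\pi_1(B',b')$. By Lemma~\ref{lem:dominant}, its
orbit under the braid group is finite.

Two moves of the first kind, or two of the second kind, transform
$(x,h,h^{-1})$ into
$$
(xhx^{-1},xh^{-1}x^{-1},x)\qquad\text{or}\qquad(h,h^{-1},x),
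$$
respectively. Hence the pair $(h,h^{-1})$ can be moved past any $g_i$ unchanged,
and it can be conjugated by $g_i^{\pm1}$, without altering the other entries.
The orbit therefore contains
$$
(g_1,\ldots,g_k,\gamma h\gamma^{-1},\gamma h^{-1}\gamma^{-1})
\qquad\text{for all }\gamma\in\Gamma.
$$
An element conjugating one such tuple to another is central, so conjugate tuples
of this form are equal. Thus $h$ has finitely many conjugates.

The center of $\Gamma$ is the intersection of the centralizers of the $g_i$, so
it has finite index. By Schur's theorem \cite[10.1.4]{Robinson}, the commutator
subgroup is finite. Since the abelianization is also finite, so is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abop}]
The implications (c) $\Rightarrow$ (a) $\Rightarrow$ (b) are immediate. Assume
(b). By Proposition~\ref{prop:pi1}, the universal cover $M$ of $Y$ has the
homotopy type of a finite complex. By Theorem~\ref{thm:torus}, $\pi_m(Y)=0$ for
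all $m>\dim Y$. Theorem~\ref{thm:serre} now shows that $M$ is contractible. The
Euler characteristics satisfy
\begin{equation}\label{eq:euler}
1=\chi(M)=|\pi_1(Y)|\,\chi(Y),
\end{equation}
so $\pi_1(Y)$ is trivial and $Y=M$.
\end{proof}

\section{Regular simplices}\label{sec:simplices}

Throughout this section, $Y$ is an algebraic manifold of dimension $n\ge1$ with
aIP. An \emph{\'etale neighborhood} of a point $x$ in an algebraic manifold $U$
is an \'etale map $(V,v)\to(U,x)$ in which $V$ is an affine algebraic manifold.
To \emph{shrink} $U$ is to replace $(U,x)$ by such a neighborhood. By the Riemann
existence theorem, finite covering spaces of varieties are algebraic.

\begin{lemma}\label{lem:cover}
The group $\pi_1(Y)$ is finite, so the universal cover $M$ of $Y$ is an
algebraic manifold. It has the following properties.
\begin{enumerate}
\item[(i)] Let $Z$ be a connected closed subvariety of an affine algebraic
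manifold $X$ such that $\pi_1(Z)\to\pi_1(X)$ is surjective. A regular map
$Z\to M$ extends regularly to $X$ if it extends continuously.
\item[(ii)] For each $y\in M$ there is a regular map $\psi\colon\C^n\to M$ that
is \'etale at $0$ and satisfies $\psi(0)=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\subset Y$ be a nonempty affine open set and fix a point $y_0\in Y$. Define
$f$ on $B\times\{0,1\}\subset B\times\C$ by $f(b,0)=y_0$ and $f(b,1)=b$. By aIP,
$f$ extends regularly over each line $\{b\}\times\C$. Lemma~\ref{lem:spread}
gives a dominant map $B'\to B\subset Y$ that is null-homotopic in $Y$. By
Lemma~\ref{lem:dominant}, $\pi_1(Y)$ is finite.

For (i), use aIP to extend the composite $Z\to M\to Y$ to a regular map
$X\to Y$. This map is trivial on $\pi_1(Z)$, hence on $\pi_1(X)$. It therefore
lifts to $M$, and since $Z$ is connected we may choose the lift to agree with the
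given map on $Z$. The lift is regular, because its graph is a connected
component of the finite \'etale cover $X\times_YM$ of $X$.

For (ii), choose an affine neighborhood of $y$ with an \'etale map to $\C^n$
sending $y$ to $0$. Let $Z$ be the connected component through $y$ of the
preimage of the union of the coordinate axes. This affine curve has $n$ smooth
branches at $y$ whose tangents span $T_yM$. It has the homotopy type of a graph,
so $Z\hookrightarrow M$ is null-homotopic. Embed $Z$ as a closed subvariety of
some $\C^N$. By (i), the inclusion extends to a regular map $\C^N\to M$, which is
a submersion at $y\in Z$. Restrict it to a suitable $n$-dimensional affine
subspace through that point.
\end{proof}

Set
$$
\Delta^d=\{(t_0,\ldots,t_d)\in\C^{d+1}:t_0+\cdots+t_d=1\}.
$$
Its facets are the hyperplanes $t_i=0$, and $\partial\Delta^d$ is their union.
Let $\Delta^d_\R\subset\Delta^d$ be the usual real simplex. For an affine
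algebraic manifold $U$, let $\cS(U)$ be the simplicial set whose $d$-simplices
are the regular maps $U\times\Delta^d\to M$. Write $\cS$ for its value at a point.
Restriction to real simplices gives a continuous map $\epsilon\colon|\cS|\to M$.
The goal of this section is the following result.

\begin{theorem}\label{thm:simplices}
The simplicial set $\cS$ is a Kan complex, and $\epsilon\colon|\cS|\to M$ is a
weak homotopy equivalence. In particular, each class in $\pi_m(M)$ is represented
by a regular map $\Delta^m\to M$ that is constant on $\partial\Delta^m$.
\end{theorem}

Fix $y_0\in M$. For $d\ge1$, regard $\Omega^dM$ as the space of maps
$(\Delta^d_\R,\partial\Delta^d_\R)\to(M,y_0)$. Call $F\in\cS(U)_d$
\emph{spherical} if $F=y_0$ on $U\times\partial\Delta^d$. It then defines a
continuous map $\phi_F\colon U\to\Omega^dM$. For spherical $F$ and $F'$, let
$$
G(F,F')\colon U\times\partial\Delta^{d+1}\longrightarrow M
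$$
be the map whose last two faces are $F$ and $F'$ and whose other faces equal
$y_0$.

\begin{lemma}\label{lem:kan}
For every affine algebraic manifold $U$, the simplicial set $\cS(U)$ is a Kan
complex. If $F,F'\in\cS(U)_d$ are spherical and $\phi_F\simeq\phi_{F'}$, then
$G(F,F')$ extends regularly to $U\times\Delta^{d+1}$; that is, $[F]=[F']$ in
$\pi_d(\cS(U),y_0)$. In particular, $\epsilon$ is injective on $\pi_d$ for all
$d\ge1$.
\end{lemma}

\begin{proof}
Let $H\subset\Delta^e$ be a connected nonempty union of facets. Since
$U\times H$ is a simple normal crossing divisor, regular maps on its components
that agree on pairwise intersections define a regular map on $U\times H$. The
straight-line homotopy from $t$ to $(|t_i|/\sum_j|t_j|)_i$ deforms $\Delta^e$
onto $\Delta^e_\R$ and preserves each facet. Thus a map on $U\times H$ extends
continuously to $U\times\Delta^e$ as soon as its restriction to
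$U\times(H\cap\Delta^e_\R)$ extends to $U\times\Delta^e_\R$. If it is regular, it
then extends regularly by Lemma~\ref{lem:cover}(i).

When $H$ is a horn, the real extension always exists, and this gives the Kan
condition. When $H=\partial\Delta^{d+1}$, the real extension of $G(F,F')$ exists
precisely when $\phi_F\simeq\phi_{F'}$.
\end{proof}

The next lemma passes from the generic point of $U$ to an arbitrary point. It
uses two standard theorems about a smooth variety $U$.
\begin{itemize}
\item A class in $H^i(U;\Z)$ that vanishes on a dense Zariski open set vanishes
on a Zariski neighborhood of each point (Bloch and Ogus
\cite[Theorem~4.2]{BO}).
\item If $\Lambda$ is a finite abelian group and $i\ge1$, a class in
$H^i(U;\Lambda)$ vanishes on an \'etale neighborhood of each point. This follows
from Artin's comparison theorem \cite[Expos\'e~XI, Th\'eor\`eme~4.4]{SGA4}.
\end{itemize}

\begin{lemma}\label{lem:local}
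Let $U$ be an affine algebraic manifold, let $d\ge1$, and let
$\phi\colon U\to\Omega^dM$ be continuous. Suppose that $\phi$ becomes
null-homotopic after pullback by a dominant map $U'\to U$ from an irreducible
variety. Then $\phi$ is null-homotopic on an \'etale neighborhood of each point
$x\in U$.
\end{lemma}

\begin{proof}
Put $e=\dim U$; we may assume $e\ge1$. Let $A$ be the path component of
$\Omega^dM$ containing $\phi(U)$. It is homotopy equivalent to a connected
$H$-space. Its homotopy and homology groups are finitely generated, since $M$ is
a simply connected finite complex up to homotopy. By the Cartan--Serre theorem
\cite[Appendix]{MM}, the rational Hurewicz map of $A$ is injective. Hence, for
$1\le i\le e+1$, there are classes $u_i\in H^i(A;\Z^{r_i})$ for which the induced
maps $\pi_i(A)\to\Z^{r_i}$ have finite kernel and cokernel. Let $\Phi$ be the
homotopy fiber of
$$
(u_i)\colon A\longrightarrow\prod_{i=1}^{e+1}K(\Z^{r_i},i).
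$$
Then $\pi_i(\Phi)$ is finite for $1\le i\le e$, at every base point.

The classes $\phi^*u_i$ vanish on $U'$. By Lemma~\ref{lem:dominant} and the
Bloch--Ogus theorem, they are torsion on a Zariski neighborhood of $x$. A torsion
class of degree $1$ is zero. A torsion class of degree $i\ge2$ is the Bockstein
of a class of degree $i-1$ with finite coefficients, so it vanishes after
shrinking. We may therefore assume that $\phi$ lifts to a map $U\to\Phi$.

After passing to a finite \'etale cover, this map lifts to the universal cover of
a component of $\Phi$. Suppose that it lifts to the $(i-1)$-connected cover,
where $2\le i\le e$. The obstruction to lifting it to the $i$-connected cover
lies in $H^i(U;\pi_i(\Phi))$ and vanishes after shrinking. After finitely many
steps, $\phi$ factors through an $e$-connected space. By the Andreotti--Frankel
theorem, $U$ has the homotopy type of a complex of dimension at most $e$, so
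$\phi$ is null-homotopic.
\end{proof}

For $y\in M$, let $\cS_y$ be the filtered colimit of the Kan complexes $\cS(U)$
over the \'etale neighborhoods $(U,x)\to(M,y)$. Families independent of the point
of $U$ give an inclusion $\cS\subset\cS_y$.

\begin{proposition}\label{prop:rigidity}
The simplicial set $\cS$ is connected, and $\cS\to\cS_y$ is a weak equivalence
for every $y\in M$.
\end{proposition}

\begin{proof}
The image of a map $\psi$ from Lemma~\ref{lem:cover}(ii) contains a neighborhood
of $\psi(0)$, and each point of the image is joined to $\psi(0)$ by an edge of
$\cS$. Since $M$ is connected, so is $\cS$. Next, let a vertex of $\cS_y$ be
represented by $f\colon U\to M$, and choose $\psi$ with $\psi(0)=f(x)$. Pulling
back $\psi$ by $f$ gives an \'etale neighborhood of $x$ on which $f=\psi\circ h$
with $h$ regular. The edge $(u,t)\mapsto\psi(t\,h(u))$ joins $f$ to a constant.
Thus $\cS_y$ is connected.

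Evaluation at $x$ is a retraction $\cS_y\to\cS$. It remains to prove that
$\pi_d(\cS,y_0)\to\pi_d(\cS_y,y_0)$ is surjective for $d\ge1$. Represent a class
by a spherical $F\in\cS(U)_d$, and let $F_x$ be the constant family with value
$F(x,\cdot)$. For every $u\in U$, the points $\phi_F(u)$ and $\phi_F(x)$ lie in
the same path component of $\Omega^dM$. By Lemma~\ref{lem:kan} for a point,
$G(F,F_x)$ extends regularly over each $\{u\}\times\Delta^{d+1}$. By
Lemma~\ref{lem:spread}, it extends over $U'\times\Delta^{d+1}$ for some dominant
map $U'\to U$ with $U'$ irreducible. Hence $\phi_F$ is null-homotopic on $U'$.
Lemma~\ref{lem:local} allows us to shrink $U$ so that $\phi_F\simeq\phi_{F_x}$.
Now Lemma~\ref{lem:kan} gives $[F]=[F_x]$.
\end{proof}

\begin{lemma}\label{lem:cohomology}
For every abelian group $\Lambda$ and every $k\ge0$, the map
$\epsilon^*\colon H^k(M;\Lambda)\to H^k(\cS;\Lambda)$ is injective.
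\end{lemma}

\begin{proof}
For a Euclidean open set $O\subset M$, let $\cN(O)_d$ be the set of continuous
maps $O\times\Delta^d\to M$ that, locally on $O$, have the form
$$
(z,t)\longmapsto F(s(z),t).
$$
Here $U\to M$ is an \'etale map from an affine algebraic manifold, $s$ is a
continuous local section of it, and $F\in\cS(U)_d$. This defines a sheaf $\cN$ of
simplicial sets on $M$. By the identity principle, its stalk at $y$ is $\cS_y$.
The identity map of $M$ is a global section $\iota$ of $\cN_0$.

Write $\Ch_\bullet$ and $\Ch^\bullet$ for normalized chains and cochains, and
$\Sing$ for the topological singular complex. There is a simplicial map
$$
\cN(O)\times\Sing O\longrightarrow\Sing M,\qquad
(F,\sigma)\longmapsto\bigl(t\mapsto F(\sigma(t),t)\bigr),
$$
compatible with restriction in $O$. Let $\eta$ be a $k$-cocycle on $M$, viewed as
a chain map $\Ch_\bullet(M)\to\Lambda[k]$. The Eilenberg--Zilber shuffle map, the
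map above, and $\eta$ give
$\Ch_\bullet(\cN(O))\otimes\Ch_\bullet(O)\to\Lambda[k]$. By adjunction we obtain a
map of presheaves of complexes
$$
\theta\colon\Ch_\bullet(\cN(O))\longrightarrow\Ch^\bullet(O;\Lambda)[k].
$$
It sends $\iota$ to $\eta|_O$. On $\cS\times\Sing O$, the simplicial map above
factors through the first projection. Therefore the restriction of $\theta$ to
$\Ch_\bullet(\cS)$ is the composite
\begin{equation}\label{eq:constant}
\Ch_\bullet(\cS)\xrightarrow{\ \epsilon^*\eta\ }\Lambda[k]
\longrightarrow\Ch^\bullet(O;\Lambda)[k],
\end{equation}
where the second arrow is the inclusion of the constant $0$-cochains.

Now sheafify. Since $M$ is a manifold, the sheafified cochain complex is a
resolution of the constant sheaf $\Lambda_M$, and the natural map from singular
cohomology to its hypercohomology is an isomorphism. Thus $\theta$ gives a
morphism $\Ch_\bullet(\cN)\to\Lambda_M[k]$ in the derived category of abelian
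sheaves on $M$. Its composite with $\iota\colon\Z_M\to\Ch_\bullet(\cN)$ is the
class $[\eta]\in H^k(M;\Lambda)$.

Suppose that $\epsilon^*\eta$ is a coboundary. Then \eqref{eq:constant} is chain
homotopic to zero, naturally in $O$. By Proposition~\ref{prop:rigidity}, the map
from the constant complex $\Ch_\bullet(\cS)_M$ to $\Ch_\bullet(\cN)$ is a
quasi-isomorphism on every stalk. Hence $\theta$ is zero in the derived
category, and $[\eta]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplices}]
By Lemma~\ref{lem:kan} and Proposition~\ref{prop:rigidity}, $\cS$ is a connected
Kan complex and $\epsilon$ is injective on all homotopy groups. In particular,
$|\cS|$ is simply connected. Suppose that $\epsilon$ is not surjective on
$\pi_k$, with $k\ge2$ minimal, and let $\Lambda\ne0$ be the cokernel. Using a
mapping cylinder, regard $\epsilon$ as an inclusion. The pair $(M,|\cS|)$ is
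$(k-1)$-connected, and the relative Hurewicz theorem gives
$$
H_k(M,|\cS|;\Z)\cong\pi_k(M,|\cS|)\cong\Lambda .
$$
The identity of $\Lambda$ defines a class in $H^k(M,|\cS|;\Lambda)$. Its image
$\eta\in H^k(M;\Lambda)$ evaluates on $\pi_k(M)$ as the quotient map to $\Lambda$,
so $\eta\ne0$. But $\epsilon^*\eta=0$, contradicting Lemma~\ref{lem:cohomology}.
\end{proof}

\section{Interpolation and approximation}\label{sec:aip}

To apply Theorem~\ref{thm:torus}, we must turn a regular simplex into a regular
map on $(\Cstar)^m$. The simplex first gives a map on a product of nodal cubics.
The nodal cubic and $\Cstar$ are two algebraic models of the circle, and both map
regularly to a complexified lens space. A torsion class extends continuously to
a product of such spaces by the following lemma, a standard consequence of the
goodness of $\Z^m$ in the sense of Serre \cite[Chapter~I, \S2.6]{SerreCG}.

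For $q\ge1$, put $B_q=K((\Z/q)^m,1)$, and let $\beta_q\colon T^m\to B_q$ induce
reduction modulo $q$ on fundamental groups.

\begin{lemma}\label{lem:good}
Let $P$ be a simply connected CW complex with finite homotopy groups, and let
$P_i$ be its $i$th Postnikov truncation. Every continuous map $T^m\to P_i$
factors, up to homotopy, through $\beta_q$ for some $q$.
\end{lemma}

\begin{proof}
Order the integers $q$ by divisibility. For every finite abelian group $\Lambda$,
\begin{equation}\label{eq:good}
\varinjlim_q H^\bullet(B_q;\Lambda)\longrightarrow H^\bullet(T^m;\Lambda)
\end{equation}
is an isomorphism. Indeed, for $m=1$ and $\Lambda$ of prime order this is the
computation of the cohomology of $\widehat\Z$. The K\"unneth formula and the five
lemma give the general case.

We use induction on $i$, starting with the point $P_1$. The map $P_i\to P_{i-1}$
is a principal fibration with fiber $K(\Lambda,i)$, where $\Lambda=\pi_i(P)$.
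Given $w\colon T^m\to P_i$, we may assume after a homotopy that $w$ covers
$v\circ\beta_q$ for some $v\colon B_q\to P_{i-1}$. The obstruction to lifting $v$
lies in $H^{i+1}(B_q;\Lambda)$ and vanishes on $T^m$. By the injectivity of
\eqref{eq:good}, after enlarging $q$ there is a lift $v'\colon B_q\to P_i$. The
lifts $w$ and $v'\circ\beta_q$ differ by a class in $H^i(T^m;\Lambda)$. By the
surjectivity of \eqref{eq:good}, this class comes from $B_q$ after enlarging $q$
again. Changing $v'$ by it gives $w\simeq v'\circ\beta_q$.
\end{proof}

\begin{proposition}\label{prop:contractible}
An algebraic manifold $Y$ with aIP is contractible.
\end{proposition}

\begin{proof}
We may assume that $\dim Y\ge1$. By Lemma~\ref{lem:cover} and \eqref{eq:euler},
it suffices to prove that the universal cover $M$ is contractible. Suppose that
it is not. By Theorem~\ref{thm:serre}, for some $m>\dim Y$ the group
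$\pi_m(M)=\pi_m(Y)$ has an element of prime order $p$. By
Theorem~\ref{thm:simplices}, it is represented by a regular map
$F\colon\Delta^m\to Y$ that is constant on $\partial\Delta^m$.

\smallskip\noindent\emph{A map on a product of nodal cubics.}
Define $\kappa\colon\C^m\to\Delta^m$ by
$$
\kappa(x)=\bigl(1-x_1,\ x_1(1-x_2),\ \ldots,\
x_1\cdots x_{m-1}(1-x_m),\ x_1\cdots x_m\bigr).
$$
It sends the zero set of $\delta=\prod_ix_i(x_i-1)$ into $\partial\Delta^m$, and
it maps the open real unit cube homeomorphically onto the open real simplex. Let
$C\subset\C^2$ be the nodal cubic parametrized by $x\mapsto(x^2-x,x^3-x^2)$. It
is obtained from $\C$ by identifying $0$ and $1$, and its coordinate ring is
$\C+x(x-1)\C[x]$. It deformation retracts onto the image of $[0,1]$, so we
regard $T^m$ as a deformation retract of $C^m$.

The map $F\circ\kappa$ is constant on $\{\delta=0\}$, so it descends to a map
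$f\colon C^m\to Y$. This map is Zariski continuous, because $\C^m\to C^m$ is
finite and surjective. It is also regular. Indeed, over a principal open subset
of $C^m$ mapping into an affine chart of $Y$, each coordinate of $F\circ\kappa$
is a constant plus a multiple of $\delta$, and $\delta\,\C[x_1,\ldots,x_m]$ is
contained in the coordinate ring of $C^m$. By construction,
\begin{equation}\label{eq:f}
f|_{T^m}=\alpha\circ c_m
\end{equation}
for a map $\alpha\colon S^m\to Y$ whose class has order $p$.

\smallskip\noindent\emph{Two circles in a lens space.}
For $q\ge1$, put $\zeta=e^{2\pi i/q}$ and $\tau=\diag(\zeta,\zeta^{-1})$. The
quotient $L=\SL_2(\C)/\langle\tau\rangle$ is an affine algebraic manifold of
dimension $3$ with fundamental group $\Z/q$. Write $\tau$ as a product of
elementary matrices and multiply their off-diagonal entries by $x$. This gives a
polynomial map $\C\to\SL_2(\C)$ with $0\mapsto I$ and $1\mapsto\tau$, which
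induces a regular map $\lambda\colon C\to L$. A second regular map is
$$
\mu\colon\Cstar\longrightarrow L,\qquad
\mu(w^q)=\diag(w,w^{-1})\langle\tau\rangle .
$$
The loops $\lambda|_{T^1}$ and $\mu|_{T^1}$ both lift to paths from $I$ to $\tau$.
Since $\SL_2(\C)$ is simply connected, they are homotopic. Hence the product maps
$\lambda^m\colon C^m\to L^m$ and $\mu^m\colon(\Cstar)^m\to L^m$ satisfy
\begin{equation}\label{eq:circles}
\lambda^m|_{T^m}\simeq\mu^m|_{T^m}.
\end{equation}
Their composite with the classifying map $L^m\to B_q$ is homotopic to $\beta_q$.

\smallskip\noindent\emph{Transport to the torus.}
Since $\alpha$ has order $p$, it extends to a map $\overline\alpha\colon P\to Y$
on the Moore space $P=S^m\cup_pe^{m+1}$. As $m\ge2$, this space is simply
connected and has finite homotopy groups. By Lemma~\ref{lem:good}, we can choose
$q$ so that
$$
T^m\xrightarrow{\ c_m\ }S^m\hookrightarrow P\longrightarrow P_{3m}
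$$
factors through $\beta_q$, and hence through $\lambda^m|_{T^m}$, up to homotopy.
The spaces $T^m$ and $L^m$ have the homotopy type of complexes of dimension at
most $3m$, so their homotopy classes of maps to $P$ and to $P_{3m}$ coincide. We
obtain $h\colon L^m\to P$ such that
$\overline\alpha\circ h\circ\lambda^m\simeq f$.

The map $\lambda^m$ and the inclusion $C^m\subset\C^{2m}$ together define a closed
embedding
$$
j\colon C^m\hookrightarrow X=L^m\times\C^{2m}
$$
into an affine algebraic manifold. By the homotopy extension property, $f$
extends continuously to $X$. By aIP, there is a regular map $G\colon X\to Y$ with
$G\circ j=f$. Consider the regular map
$$
g\colon(\Cstar)^m\longrightarrow Y,\qquad g(z)=G(\mu^m(z),0).
$$
By \eqref{eq:circles} and \eqref{eq:f},
$$
g|_{T^m}\simeq G\circ j|_{T^m}=\alpha\circ c_m .
$$
Since $m>\dim Y$ and $\alpha$ is not null-homotopic, this contradicts
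Theorem~\ref{thm:torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aip}]
We use the facts that an affine bundle over an affine variety has a section, and
that sections of a vector bundle on an affine variety extend from closed
subvarieties.

Assume (a). By Proposition~\ref{prop:contractible}, $Y$ is contractible. A smooth
variety has an ample family of line bundles, so the Jouanolou--Thomason theorem
\cite[Proposition~4.4]{Weibel} gives an affine bundle $\pi\colon J\to Y$ with $J$
affine. If $Y$ is affine, take $J=Y$. Embed $J$ as a closed subvariety of $\C^N$.
Since $Y$ is contractible, $\pi$ extends continuously to $\C^N$, and by aIP it
extends to a regular map $g\colon\C^N\to Y$. The identity of $J$ is a section of
$g^*J$ over $J$. It extends to a section over $\C^N$, which gives a regular
retraction $r\colon\C^N\to J$. This proves (b).

Assume (b), with projection $\pi$ and retraction $r\colon\C^N\to J$. A regular map
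$Z\to Y$ on a closed subvariety of an affine variety $X$ lifts to $J\subset\C^N$.
Extend the lift to a regular map $X\to\C^N$ and compose with $\pi\circ r$. This
proves (c), and (c) clearly implies (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aap}]
A manifold with aCAP has the convex approximation property, so it is Oka. Maps
to it from reduced Stein spaces therefore satisfy the Oka principle with
approximation and interpolation \cite[Theorem~5.4.4]{Fbook}.

Suppose that $Y$ has aAP. Then it has aCAP, since a map defined near a compact
convex set extends continuously after shrinking its domain. We recall from
\cite[Remark~1]{LT} why aBOP follows. A continuous map from an affine algebraic
manifold $X$ to $Y$ is homotopic to a holomorphic map. Approximate the latter by
a regular map on a holomorphically convex compact set containing a compact
deformation retract of $X$. If the approximation is close enough, the two maps
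are homotopic. By Theorem~\ref{thm:abop}, $Y$ is contractible.

Conversely, suppose that $Y$ is contractible and has aCAP. Let $X\subset\C^N$ be a
closed subvariety, and let $f\colon X\to Y$ be continuous and holomorphic near a
holomorphically convex compact set $K$. By the Oka principle, $f$ is approximated
on $K$ by holomorphic maps $X\to Y$. Since $Y$ is contractible, these extend
continuously, and hence holomorphically, to $\C^N$. Applying aCAP on a closed
ball containing $K$ proves aAP.

Finally, suppose that $Y$ has aIP, and take $\pi\colon J\to Y$ and
$r\colon\C^N\to J$ as in Theorem~\ref{thm:aip}(b). By Cartan's Theorem~B, a
holomorphic map from a convex domain to $Y$ lifts to $J\subset\C^N$.
Approximating the lift by polynomial maps and composing with $\pi\circ r$ proves
aCAP. Since $Y$ is contractible, it has aAP.
\end{proof}

\end{document}
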